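# Geometric phase for mixed states as a symplectic area: arbitrary spectra and open paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric phase of a unitarily evolving mixed state is expressed as a Kostant-Kirillov-Souriau symplectic area for every rank, every pattern of degeneracy, and open as well as closed paths. The phase is built from the nested spectral subspaces of the density matrix, and is a definite real number for generic paths. The main step is an explicit construction of a null phase curve between any two isospectral states with nonvanishing overlaps. It works on every coadjoint orbit of every compact Lie group, whereas Kähler geodesics are shown to serve only on Hermitian symmetric orbits. A uniqueness property of the phase is established. The earlier prescription based on individual eigenvectors is shown to work at rank two, and to fail at full rank in three or more dimensions.

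## I. Introduction

For pure states the link between the geometric phase (GP) and symplectic geometry is well understood. The GP of a closed curve of rays is minus the symplectic area it encloses [1]. The same holds for an open curve once it is closed by a geodesic [2,3], or more generally by a null phase curve (NPC), no part of which carries any GP [4,5]. The phase of a Bargmann invariant is then the area of a polygon whose sides are NPC's.

For mixed states there are several inequivalent phases. Those based on purification [6] and on interferometry [7] cover open paths, and the latter has been extended to degenerate spectra and nonunitary evolution [8]. Neither is in general a symplectic area. Chaturvedi, Ercolessi, Marmo, Morandi, Mukunda and Simon [9] started instead from the Kostant-Kirillov-Souriau (KKS) form on an orbit of isospectral density matrices. For cyclic evolution with nondegenerate nonzero eigenvalues they showed, in detail at rank two, that the KKS area gives the eigenvalue-weighted mean of the GP's of the eigenvectors.

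Two difficulties remain in that approach. Open paths are to be closed by a curve along which every eigenvector follows an NPC, but the existence of such a curve is assumed. Also, the area depends on the spanning surface by amounts that are not multiples of $2\pi$, as Kuczyński and Sjöqvist have recently stressed [10].

The closest other results concern coherent states. Their cyclic phase is known to be a symplectic area on integral coadjoint orbits [11]. The area formula for geodesic triangles was proved on compact Hermitian symmetric spaces by Berceanu [12] and by Bech, Clerc and Ørsted [13]. For density matrices this covers only spectra with two distinct eigenvalues. Boya, Perelomov and Santander [11] suggested that the formula extends to all homogeneous Kähler manifolds. We know of no proof of an open-path area law on the remaining orbits.

Our purpose is to supply this law for all spectra. We replace individual eigenvectors by nested spectral subspaces, and geodesics by curves obtained from a Gauss decomposition. This gives NPC's between all non-orthogonal states and also selects the spanning surface. We then show that both replacements are needed. The suggestion of [11] fails on every non-symmetric orbit, and the NPC's of [9] do not exist for almost any pair of full rank states in dimension $n\ge3$. We consider only unitary evolution in finite dimensions.

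The paper is arranged as follows. Section II recalls the GP of a moving subspace. Section III defines the mixed state GP, constructs the NPC's and proves the area law. Section IV interprets the phase and proves its uniqueness. Section V examines the prescription of [9]. Section VI extends the construction to all compact groups and lists open problems. Two longer arguments are placed in the Appendices.

## II. Reformulation of the GP for a subspace

The material of this Section is standard. The Hilbert space is $\mathcal H=\mathbb C^n$, with inner product antilinear in its first argument. Curves are continuous and piecewise $C^1$, with parameter in $[0,1]$ unless stated otherwise.

A projector of rank $r$ can be written $P=VV^\dagger$, where the $n\times r$ matrix $V$ has orthonormal columns. Their exterior product is a unit Slater vector $\xi\in\wedge^r\mathcal H$, fixed by $P$ up to a phase, and

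$$
(\xi,\xi')=\det V^\dagger V',\qquad A=-i(\xi,d\xi)=-i\,\mathrm{Tr}\,V^\dagger dV. \tag{2.1}
$$

Evaluating $dA$ on the vectors $-iHV$ and $-iH'V$, with $H,H'$ hermitian, shows that it is the pull-back of the two-form

$$
\omega_P(-i[H,P],-i[H',P])=-i\,\mathrm{Tr}(P[H,H']). \tag{2.2}
$$

This is the pure state symplectic form applied to $\xi$. For a surface $S$ and a closed lift of its boundary we therefore have

$$
\int_S\omega\equiv\oint A\pmod{2\pi}. \tag{2.3}
$$

We call $P_0$ and $P$ *non-orthogonal* if $(\xi_0,\xi)\ne0$. On the set of such $P$, the one-form

$$
\alpha_{P_0}=A-d\arg(\xi_0,\xi) \tag{2.4}
$$

is independent of all phase choices and satisfies $d\alpha_{P_0}=\omega$. If a curve $P(t)$ stays non-orthogonal to $P(0)$, its GP [3] is the real number

$$
\varphi=-\int\alpha_{P(0)}=\arg(\xi(0),\xi(1))-\int A. \tag{2.5}
$$

Here $\arg(\xi(0),\xi(t))$ is followed continuously from the value zero.

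Suppose that any two points of the curve are non-orthogonal, and take a horizontal lift, $A=0$. The GP of the arc from $s$ to $t$ is then the continuous argument of $(\xi(s),\xi(t))$ that vanishes at $s=t$. In particular it changes sign when the arc is reversed.

## III. Mixed state GP's for arbitrary spectra

Let $\rho$ have distinct eigenvalues $\kappa_1>\dots>\kappa_m\ge0$, with any multiplicities. The eigenvalue zero is included in this list when it occurs. Let $P_j$, of rank $r_j$ and with Slater vector $\xi_j$, project on the sum of the first $j$ eigenspaces. Then

$$
\rho=\kappa_m1+\sum_{j<m}\gamma_jP_j,\qquad \gamma_j=\kappa_j-\kappa_{j+1}>0. \tag{3.1}
$$

The KKS form $\Omega$ on the unitary orbit $\mathcal R$ of $\rho$ is given by (2.2) with $\rho$ in place of $P$. A commutator is traceless, so

$$
\Omega=\sum_{j<m}\gamma_j\,P_j^*\omega. \tag{3.2}
$$

### The cell around a state

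We call two states in $\mathcal R$ non-orthogonal if their projectors $P_j$ are non-orthogonal for every $j$. Let $\mathcal N(\rho_0)$ be the set of states non-orthogonal to $\rho_0$.

A state in $\mathcal R$ is determined by the nested ranges of its $P_j$. Any invertible matrix $g$ therefore acts on $\mathcal R$ by moving these subspaces while the eigenvalues are kept fixed. We write this action as $g\cdot\rho$. For unitary $U$ it reduces to $U\rho U^\dagger$.

Choose a basis in which $\rho_0$ is diagonal with nonincreasing entries, and divide matrices into blocks according to its eigenspaces. The matrices that fix $\rho_0$ are the block upper triangular ones. For $\rho=U\rho_0U^\dagger$ the overlaps (2.1) are the leading principal minors $D_j(U)$ of order $r_j$. By block Gaussian elimination these are all nonzero exactly when

$$
U=LT, \tag{3.3}
$$

with $T$ block upper triangular and $L$ block lower triangular with identity diagonal blocks.

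Thus $\mathcal N(\rho_0)$ consists of the states $L\cdot\rho_0$, and $L$ is a unique smooth function of the state. The free entries of $L$ identify $\mathcal N(\rho_0)$ with a complex vector space, the big Bruhat cell. In particular $\mathcal N(\rho_0)$ is contractible.

### The GP

Call a curve $C=\{\rho(t)\}$ *regular* if it stays in $\mathcal N(\rho(0))$. The complement of the cell has real codimension two, so generic curves and generic loops are regular. If $\varphi_j$ is the GP (2.5) of $P_j(t)$, we define

$$
\Phi[C]=\sum_{j<m}\gamma_j\varphi_j=-\int_C\alpha_{\rho(0)},\qquad
\alpha_{\rho_0}=\sum_{j<m}\gamma_j\,P_j^*\alpha_{P_j(\rho_0)}. \tag{3.4}
$$

By (3.2), $d\alpha_{\rho_0}=\Omega$ throughout the cell.

For a Schrödinger evolution $i\dot U=HU$ with $U(0)=1$, eq. (2.5) gives $\varphi_j=\arg D_j+\int\mathrm{Tr}(P_jH)\,dt$. This expression vanishes for $j=m$. Setting $D_0=1$ and summing by parts, we find

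$$
\Phi[C]=\sum_{j=1}^m\kappa_j\arg\frac{D_j(U(1))}{D_{j-1}(U(1))}+\int_0^1\mathrm{Tr}(\rho H)\,dt, \tag{3.5}
$$

with all arguments followed continuously.

### Construction of null phase curves

A curve in $\mathcal R$ is an NPC if any two of its points are non-orthogonal and $\Phi$ vanishes on each of its arcs.

Let $B$ be hermitian and consider $\rho(t)=e^{tB}\cdot\rho_0$. If $V_j$ is a frame for $P_j(\rho_0)$, take $\xi_j(t)$ to be the normalised exterior product of the columns of $e^{tB}V_j$. Then

$$
(\xi_j(s),\xi_j(t))=\frac{\det\big(V_j^\dagger e^{(s+t)B}V_j\big)}{\big[\det(V_j^\dagger e^{2sB}V_j)\,\det(V_j^\dagger e^{2tB}V_j)\big]^{1/2}}>0, \tag{3.6}
$$

because each matrix appearing here is positive definite. Differentiating at $t=s$ shows that $A$ vanishes along this lift. Both terms in (2.5) are therefore zero on every arc and for every $j$, and the curve is an NPC.

These curves are known in another role, as the gradient lines of $\mathrm{Tr}(B\rho)$ on a flag manifold [14]. What we need is that one of them reaches any prescribed $\rho_1=L\cdot\rho_0$ in the cell. Since $LL^\dagger$ is positive definite, we may choose

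$$
B=\log(LL^\dagger). \tag{3.7}
$$

The matrix $L^\dagger$ is block upper triangular and so fixes $\rho_0$. Hence

$$
e^B\cdot\rho_0=L\cdot(L^\dagger\cdot\rho_0)=\rho_1. \tag{3.8}
$$

The whole curve lies in $\mathcal R$, so it is a unitary evolution of the original system and requires no ancilla.

### The area law

Let $C$ be a regular curve from $\rho_0$ to $\rho_1$, and let $C'$ be any NPC from $\rho_1$ to $\rho_0$. Then $C'$ lies in $\mathcal N(\rho_0)$, and $\int_{C'}\alpha_{\rho_0}=0$ because the reverse of $C'$ is an NPC starting at $\rho_0$. The loop $C\cup C'$ bounds a surface in the contractible cell. For every such surface, Stokes' theorem converts (3.4) into an integral of $\Omega$.

By (2.3) and (3.2), a surface that leaves the cell changes this integral by an element of

$$
\Lambda=2\pi\sum_{j<m}\mathbb Z\,\gamma_j. \tag{3.9}
$$

Every element of $\Lambda$ occurs. Indeed, the unitary transformations mixing one vector of the $j$th eigenspace with one of the next move only $P_j$, and sweep out a sphere of area $2\pi\gamma_j$.

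Finally, consider a polygon whose sides are NPC's, and choose a closed lift for each $j$. On the side from vertex $l$ to vertex $l+1$, eq. (2.5) gives $\int A\equiv\arg(\xi_j^{l},\xi_j^{l+1})-\varphi_j$ modulo $2\pi$. We insert this in (2.3) and sum with weights $\gamma_j$. The terms $\varphi_j$ cancel on each side. We have proved the following.

**Result 1.** *For every spectrum, any two non-orthogonal states are joined by the NPC $(LL^\dagger)^t\cdot\rho_0$. For every regular curve $C$, every NPC $C'$ closing it, and every surface $S\subset\mathcal N(\rho(0))$ with $\partial S=C\cup C'$,*

$$
\Phi[C]=-\int_S\Omega \tag{3.10}
$$

*as an equality of real numbers. If $S$ is any surface bounded by a polygon with $N$ NPC's as sides, then*

$$
\int_S\Omega\equiv\sum_{j<m}\gamma_j\arg\big[(\xi_j^1,\xi_j^2)(\xi_j^2,\xi_j^3)\cdots(\xi_j^N,\xi_j^1)\big]\pmod\Lambda. \tag{3.11}
$$

For closed $C$, write $\Phi=\sum_j\kappa_j(\varphi_j-\varphi_{j-1})$ with $\varphi_0=\varphi_m=0$. If $\kappa_j$ is nondegenerate, $\varphi_j-\varphi_{j-1}$ is a branch of the GP of its eigenvector. So (3.10) contains the formula of [9], with the branches and the surface now specified. If $\kappa_j$ is degenerate, the same difference is a branch of the phase of the determinant of its Wilczek-Zee holonomy [15].

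### Comparison with geodesics

The form $\Omega$ and the complex coordinates $L$ define the invariant Kähler metric on $\mathcal R$. When $m=2$, a short geodesic arc is reversed by the unitary reflection $2P_1-1$ taken at its midpoint. Its GP therefore equals its own negative and vanishes. The calculation in Appendix A shows that this is the only nontrivial case of its kind.

**Result 2.** *If there are three or more distinct eigenvalues, there are arbitrarily short Kähler geodesics with $\Phi\ne0$, and arbitrarily small geodesic triangles for which (3.11) is false.*

## IV. Physical interpretation and uniqueness

Put $\gamma_m=\kappa_m$, and regard $\xi_j$ as a state of $r_j$ noninteracting fermions, each evolving under $U(t)$. Consider an ensemble containing $\xi_j$ with frequency proportional to $\gamma_j$. Since $\sum_{j\le m}\gamma_jr_j=\mathrm{Tr}\rho=1$, a particle drawn at random from this ensemble has density matrix $\sum_{j\le m}\gamma_jP_j=\rho$. Each member acquires an ordinary pure state GP, and $\Phi$ is the accumulated GP per particle.

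We now show that natural requirements force this choice of phase. Call a curve *short* if it has the form $U(t)\rho U(t)^\dagger$ with $U(0)=1$ and $\int\|\dot U\|\,dt<1/3$, in the operator norm. Call a surface *small* if it consists of states $W\rho W^\dagger$ with $W$ unitary and $\|W-1\|<1$. Every compression $V^\dagger WV$ of such a $W$ is invertible. Hence small surfaces lie in $\mathcal N(\rho)$, and any two points of a short curve are non-orthogonal.

Two short curves with the same end points, generated by $U$ and $U'$, always bound a small surface. To see this, note that $h=U(1)^\dagger U'(1)$ commutes with $\rho$ and satisfies $\|h-1\|<2/3$. The path $U(1)h^\tau$, $0\le\tau\le1$, defined by the principal power, joins $U(1)$ to $U'(1)$ without moving the state. The resulting loop of unitaries lies in the contractible set $\|W-1\|<1$. We span it there and project the surface to $\mathcal R$.

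Consider a real function $F$ on short curves of all spectra, subject to four conditions.

1. $F$ is unchanged by a fixed unitary transformation, and is odd under reversal of the curve.
2. If $C,C'$ have the same end points and $S$ is a small surface with $\partial S=C-C'$, then $F[C]-F[C']=-\int_S\Omega$.
3. For fixed $U(t)$ and a fixed ordered eigenbasis, $F$ is linear in the eigenvalues $\lambda_1>\dots>\lambda_n>0$ of $\rho$.
4. For fixed $U(t)$, $F$ is continuous in $\rho$.

Conditions 2 and 3 express the area and ensemble-average properties sought in [9]. Condition 4 says that an arbitrarily small splitting of a degeneracy cannot change the phase by a finite amount.

We already know that $\Phi$ obeys the first two conditions. Let $E_r$ project on the first $r$ vectors of any ordered eigenbasis of $\rho$. Then

$$
\Phi=\sum_{r=1}^{n-1}(\lambda_r-\lambda_{r+1})\,\varphi\big[U(t)E_rU(t)^\dagger\big], \tag{4.1}
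$$

since any $E_r$ not determined by $\rho$ has coefficient zero. This proves condition 3. The right side is continuous on the compact space of ordered spectra and bases, of which the space of density matrices is a quotient. This proves condition 4.

Conversely, let $F$ obey all four conditions. By the first two, $F-\Phi$ is a function $\Delta(\rho,\rho')$ of the end points alone, and it is unitarily invariant and antisymmetric.

Take $\rho=P/r$ and $\rho'=P'/r$, with $P,P'$ non-orthogonal projectors of rank $r$. We use a classical device [16] to exchange them. The hermitian matrix $M=P+P'-1$ satisfies

$$
MP=P'P=P'M,\qquad MP'=PP'=PM. \tag{4.2}
$$

If $Mx=0$, then $P'Px=PP'x=0$. Non-orthogonality gives $Px=P'x=0$, and so $x=0$. Since $M^2$ commutes with both projectors, the unitary matrix $M|M|^{-1}$ interchanges $P$ and $P'$. Thus $\Delta$ is symmetric as well as antisymmetric on such pairs, and vanishes.

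Now fix $U(t)$ and an eigenbasis. By conditions 3 and 4, $F-\Phi$ is linear on the closed simplex $\lambda_1\ge\dots\ge\lambda_n\ge0$, $\sum\lambda_a=1$. The vertices of this simplex are the states $E_r/r$, where $F-\Phi$ has just been shown to vanish. Hence it vanishes everywhere.

**Result 3.** *On short curves, $\Phi$ is the only function obeying conditions 1 to 4.*

## V. The relation to null phase curves of eigenvectors

We return to the setting of [9], in which $\rho$ has rank $k$ and nondegenerate nonzero eigenvalues, with eigenvectors $\psi_a$. Suppose each $\psi_a(t)$ stays non-orthogonal to $\psi_a(0)$, and let $\varphi^{(a)}$ be its GP. Reference [9] asks that these phases be followed as they accumulate, which we take to mean (2.5). Its phase is then

$$
\Phi_e=\sum_{a=1}^k\kappa_a\varphi^{(a)}. \tag{5.1}
$$

We use the term *eigenvector NPC* for a curve along which every $\psi_a$ follows a pure state NPC. Throughout this Section the end points are assumed to satisfy $(\psi_a,\psi_a')\ne0$.

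### Two cases of existence

Choose phases so that $c_a=(\psi_a,\psi_a')>0$. For $k=2$, form the $n\times2$ matrices $X=(\psi_1\ \psi_2')$ and $Y=(\psi_1'\ \psi_2)$, for which $X^\dagger Y=\mathrm{diag}(c_1,c_2)$. With $Q$ the projector on $\ker X^\dagger$, put

$$
g=Y(X^\dagger Y)^{-1}Y^\dagger+Q. \tag{5.2}
$$

Then $g\ge0$ and $gX=Y$. If $(v,gv)=0$, then $v=Xw$ with $Y^\dagger Xw=0$, so $v=0$. Thus $g$ is positive definite. The vectors $g^t\psi_1$ and $g^{-t}\psi_2$ remain orthogonal and end at $\psi_1'$ and $\psi_2'$. Each follows an NPC by (3.6).

For $n\ge3k$ we adapt the "leapfrog" motion used for the Kneser-Poulsen problem [17]. Put $\sigma_a=(\psi_a+\psi_a')/2$ and $\delta_a=(\psi_a-\psi_a')/2$. Let $I$ map the span of the $\delta_a$ isometrically into the orthogonal complement of all the $\psi_a$ and $\psi_a'$. Define

$$
\psi_a(s)=\sigma_a+\cos s\;\delta_a+\sin s\;I\delta_a,\qquad0\le s\le\pi. \tag{5.3}
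$$

These vectors are orthonormal, because $(\sigma_a,\sigma_b)+(\delta_a,\delta_b)$ is the unit matrix and $(\sigma_a,\delta_b)+(\delta_a,\sigma_b)=0$. Each follows an NPC, since

$$
(\psi_a(s),\psi_a(s'))=\tfrac12(1+c_a)+\tfrac12(1-c_a)\cos(s-s')\ge c_a>0.
$$

### The obstruction at full rank

For $k=n$ define

$$
J(\rho,\rho')=\frac{\prod_a(\psi_a,\psi_a')}{\det[(\psi_a,\psi_b')]}, \tag{5.4}
$$

which does not depend on the phases of the eigenvectors. Along any curve, horizontal lifts of the $\psi_a$ form a unitary matrix $\Psi$ with $\mathrm{Tr}\,\Psi^\dagger\dot\Psi=0$. Its determinant is constant, so

$$
\sum_a\varphi^{(a)}=\arg J(\rho(0),\rho(1)), \tag{5.5}
$$

with the argument followed continuously. Relations of this type are known [18]. Here the consequence is that an eigenvector NPC can join two states only if $J>0$.

For $n=2$ we have $J=|(\psi_1,\psi_1')|^2$, and there is no restriction. For $n\ge3$ take

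$$
U(t)=1+(e^{2\pi it}-1)uu^\dagger,\qquad u=(\psi_1+\psi_2+\psi_3)/\sqrt3. \tag{5.6}
$$

No diagonal element of $U(t)$ vanishes, and

$$
J=\tfrac1{27}\,e^{-2\pi it}(2+e^{2\pi it})^3. \tag{5.7}
$$

At $t=1/4$ this equals $(11-2i)/27$. Thus $\mathrm{Im}\,J$ is a nonzero real analytic function on the connected manifold $\mathcal R\times\mathcal R$, and its zeros have measure zero.

One might try to escape this by requiring only the weighted sum $\Phi_e$ to vanish on every arc. Appendix B shows that, for rationally independent eigenvalues, this already forces each $\varphi^{(a)}$ to vanish.

### Closed curves

For a loop spanned by $S$, the relation $\xi_j=\psi_1\wedge\dots\wedge\psi_j$ gives $\int_SP_j^*\omega\equiv-\sum_{a\le j}\varphi^{(a)}$ modulo $2\pi$. Summing by parts,

$$
\Phi_e\equiv-\int_S\Omega+\kappa_m\sum_{a}\varphi^{(a)}\pmod\Lambda. \tag{5.8}
$$

So $\Phi_e=-\int_S\Omega$ for some $S$ exactly when the last term belongs to $\Lambda$. That term vanishes if $k<n$ or $n=2$. Otherwise it is an integer multiple of $2\pi\kappa_n$, and for the loop (5.6) it is $-2\pi\kappa_n$ by (5.7).

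For example, take that loop with the qutrit spectrum $(7,4,1)/12$. Equation (3.5) gives $\Phi=0$, and every spanning surface has area in $(\pi/2)\mathbb Z$. However $\Phi_e=-2\pi/3$.

We collect the conclusions of this Section.

**Result 4.** *Eigenvector NPC's always exist if $k=2$ or $n\ge3k$. If $k=n\ge3$, then:*

*(a) for every nondegenerate spectrum, almost no pair of states is joined by an eigenvector NPC;*

*(b) for rationally independent eigenvalues, almost no pair is joined by a curve on all of whose arcs $\Phi_e$ is defined and zero;*

*(c) $-\Phi_e$ is the area of some spanning surface for every loop on which it is defined if and only if $2\pi\kappa_n\in\Lambda$, a condition that fails for almost all spectra.*

Part (c) concerns continuously accumulated phases. The cyclic identity of [9] remains valid when the branches of the phases are instead read off from the surface.

## VI. Concluding remarks

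The construction of Section III is not special to $U(n)$. Every coadjoint orbit of a compact connected group is an orbit of a simply connected compact group $G$. It passes through a point $\sum_j\gamma_j\varpi_j$, where the $\varpi_j$ are some of the fundamental weights and the $\gamma_j$ are positive real numbers. Let $v_j$ be the corresponding highest weight vectors, and let $N_\pm$ be the upper and lower unipotent subgroups of $G^{\mathbb C}$. We need three standard facts [19].

1. The orbit is the quotient of $G^{\mathbb C}$ by the common stabiliser of the lines $\mathbb Cv_j$. Its KKS form is the sum, with weights $\gamma_j$, of the pure state forms of the rays of $gv_j$.
2. The set where all $(v_j,gv_j)\ne0$ is the big Bruhat cell. It is a single $N_-$ orbit and is contractible.
3. For $L\in G^{\mathbb C}$ one has $LL^\dagger=e^B$, where $B\in i\,\mathrm{Lie}(G)$ is hermitian in every unitary representation.

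For $L\in N_-$, the element $L^\dagger\in N_+$ fixes every $v_j$. Therefore

$$
e^Bv_j=Lv_j,\qquad (e^{sB}v_j,e^{tB}v_j)>0. \tag{6.1}
$$

These relations replace (3.8) and (3.6), and the rest of the proof is unchanged. *Result 1 thus holds on every coadjoint orbit of every compact connected Lie group*, with the normalised vectors $gv_j$ in place of the Slater vectors. By Appendix A, its geodesic version can hold only on Hermitian symmetric orbits. The triangle formula of [12,13] therefore does extend to all these orbits, but its sides cannot be the geodesics proposed in [11].

Our results are consistent with the observation of [10] that $\Omega$ is generally not the curvature of a $U(1)$ connection. The definite value in (3.10) comes from the initial state, which singles out a contractible cell. That value can jump by an element of $\Lambda$ when a curve is deformed through a nonregular one, or when the starting point of a loop is moved.

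We have not decided whether eigenvector NPC's always exist when $k\ge3$ and $k<n<3k$. It also remains to classify the null phase manifolds of $\Phi$, as was done for pure states in [5]. Nonunitary evolution needs a further idea, since the weighted two-form is not closed when the eigenvalues vary [10].

## APPENDIX A: THE GP OF A KÄHLER GEODESIC

Let $\eta_j$ be the exterior product of the first $r_j$ columns of $L$, or $\eta_j=Lv_j$ for a general group. It is holomorphic in $L$ and has overlap one with its value at $\rho_0$. Equations (2.4) and (3.4) give

$$
\alpha_{\rho_0}=\mathrm{Im}\,\partial K,\qquad K=\sum_j\gamma_j\log\|\eta_j\|^2. \tag{A.1}
$$

The function $K$ is a Kähler potential with no purely holomorphic or antiholomorphic terms, Calabi's diastasis. In Bochner's normal coordinates [20] it has the expansion

$$
K=|z|^2+K_{22}+K_{32}+K_{23}+O(|z|^6), \tag{A.2}
$$

where $K_{pq}$ has degree $p$ in $z$ and degree $q$ in $\bar z$. Here $K_{22}$ is real and $K_{23}=\overline{K_{32}}$.

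The geodesic equation is

$$
(\partial_i\bar\partial_lK)\,\ddot z^i+(\partial_i\partial_k\bar\partial_lK)\,\dot z^i\dot z^k=0. \tag{A.3}
$$

The third derivatives of $K$ vanish at the origin, so a geodesic from there has the form $z=tv+t^3a+t^4b+O(t^5)$. Contracting (A.3) with $\bar v^l$, the orders $t$ and $t^2$ give

$$
6(v,a)+4K_{22}(v)=0,\qquad12(v,b)+12K_{32}(v)+6K_{23}(v)=0. \tag{A.4}
$$

Hence $(v,a)$ is real and $\mathrm{Im}(v,b)=-\frac12\mathrm{Im}K_{32}(v)$. In $\partial K(\dot z)$ the terms below order $t^4$ are then real, and

$$
\begin{aligned}
\alpha_{\rho_0}(\dot z)&=t^4\,\mathrm{Im}\big[4(v,b)+(b,v)+3K_{32}(v)+2K_{23}(v)\big]+O(t^5)\\
&=-\tfrac12t^4\,\mathrm{Im}K_{32}(v)+O(t^5).
\end{aligned}
$$

The arc from $0$ to $t$ therefore has

$$
\Phi=ct^5+O(t^6),\qquad c=\tfrac1{10}\,\mathrm{Im}K_{32}(v). \tag{A.5}
$$

Since $K_{32}(e^{i\theta}v)=e^{i\theta}K_{32}(v)$, we can arrange $c\ne0$ unless $K_{32}$ vanishes identically.

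The derivation of (3.11) shows that, for a general triangle, its two sides differ by the sum of $\Phi$ over the edges, up to sign. For the degenerate geodesic triangle with vertices $z(0),z(t),z(2t)$ this sum is $(1+1-32)ct^5+O(t^6)$. If $c\ne0$, it takes values outside the countable group $\Lambda$ for arbitrarily small $t$. By continuity, so does the corresponding sum for some nearby nondegenerate triangles.

In the coordinates (A.2) the Christoffel symbols vanish at the origin, and the curvature tensor equals $-\partial_i\bar\partial_j\partial_k\bar\partial_lK+O(|z|^2)$. So $K_{32}=0$ exactly when the covariant derivative of the curvature vanishes at $\rho_0$. A coadjoint orbit is homogeneous, complete and simply connected, so this happens exactly when it is Hermitian symmetric.

For density matrices with $m\ge3$ we can exhibit $K_{32}$ directly. Choose an eigenbasis of $\rho_0$, and let $U(3)$ act on one basis vector from each of the first three eigenspaces. The resulting orbit is a component of the fixed set of the phase rotations of the other $n-3$ vectors, and is therefore totally geodesic. On it, with $x=L_{21}$, $y=L_{32}$ and $\zeta=L_{31}$,

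$$
K=\gamma_1\log(1+|x|^2+|\zeta|^2)+\gamma_2\log(1+|y|^2+|\zeta-xy|^2). \tag{A.6}
$$

Up to constant rescalings, the normal coordinates are $x$, $y$ and $w=\zeta-\gamma_2xy/(\gamma_1+\gamma_2)$. Expanding the logarithms to second order gives

$$
K_{32}=\frac{\gamma_1\gamma_2}{\gamma_1+\gamma_2}\,\big(|y|^2-|x|^2\big)\,xy\bar w. \tag{A.7}
$$

This is not identically zero, which proves Result 2.

## APPENDIX B: SEPARATION OF A WEIGHTED SUM OF PHASES

Let $\psi_a(s)$ be horizontal curves of unit vectors with $(\psi_a(s),\psi_a(t))\ne0$ for all $s,t$. Let $\theta_a(s,t)$ be the continuous argument of this overlap that vanishes at $s=t$. Suppose that

$$
\sum_a\kappa_a\theta_a(s,t)=0\quad\text{for all }s,t, \tag{B.1}
$$

with the $\kappa_a$ linearly independent over $\mathbb Q$. We show that every $\theta_a$ vanishes. The curves need not be analytic.

For a collection $p=(x_a,y_a)$ of vectors in $\mathbb C^n$, define

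$$
R_a(s;p)=\frac{\psi_a(s)^\dagger x_a}{\psi_a(s)^Ty_a}. \tag{B.2}
$$

At the points $p(t)=(\psi_a(t),\overline{\psi_a(t)})$ we have $R_a=e^{2i\theta_a(s,t)}$. Let $Z$ be the smallest complex algebraic set containing all the $p(t)$. It has finitely many irreducible components $Z_i$, and by minimality each contains some point $p(t_i)$.

Fix a value of $s$ at which the curves are differentiable. The expression $\sum_a\kappa_a\,\partial_sR_a/R_a$ is a rational function of $p$, whose denominator is the product of the linear forms in (B.2). By (B.1) its numerator vanishes at every $p(t)$, and hence on $Z$.

By compactness of the parameter interval, there is a ball $O$ about $p(t_i)$ on which none of these linear forms vanishes for any $s$. Choose continuous logarithms of the $R_a$ on $[0,1]\times O$. Integration from $s'$ to $s$ gives

$$
\sum_a\kappa_a\log f_a=0\quad\text{on }Z_i\cap O,\qquad f_a(p)=\frac{R_a(s;p)}{R_a(s';p)}. \tag{B.3}
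$$

Smooth points are dense in $Z_i$, and $Z_i$ is irreducible. So the rational one-form $\sum_a\kappa_a\,df_a/f_a$ vanishes on all of $Z_i$.

We now use a residue argument familiar from Ax's work on Schanuel's conjecture [21]. On a nonsingular projective model of $Z_i$, the residue of this form along any irreducible divisor is $\sum_a\kappa_a\,\mathrm{ord}f_a$. The orders are integers, so rational independence forces each of them to be zero. Each $f_a$ thus has no zeros or poles, and is constant on $Z_i$.

The continuous function $t\mapsto f_a(p(t))$ therefore takes finitely many values, and so is constant. This means that $\theta_a(s,t)-\theta_a(s',t)$ is independent of $t$. Differentiating in $t$ and then putting $s'=t$, we obtain

$$
\partial_t\theta_a(s,t)=\mathrm{Im}(\psi_a(t),\dot\psi_a(t))=0. \tag{B.4}
$$

Since $\theta_a(s,s)=0$, every $\theta_a$ vanishes.

## References

[1] M. V. Berry, Proc. Roy. Soc. A **392**, 45 (1984); Y. Aharonov and J. Anandan, Phys. Rev. Lett. **58**, 1593 (1987).

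[2] J. Samuel and R. Bhandari, Phys. Rev. Lett. **60**, 2339 (1988).

[3] N. Mukunda and R. Simon, Ann. Phys. (NY) **228**, 205 (1993).

[4] E. M. Rabei, Arvind, N. Mukunda and R. Simon, Phys. Rev. A **60**, 3397 (1999); N. Mukunda, Arvind, E. Ercolessi, G. Marmo, G. Morandi and R. Simon, Phys. Rev. A **67**, 042114 (2003).

[5] S. Chaturvedi, E. Ercolessi, G. Morandi, A. Ibort, G. Marmo, N. Mukunda and R. Simon, *Null phase curves and manifolds in geometric phase theory*, arXiv:1302.0206.

[6] A. Uhlmann, Rep. Math. Phys. **24**, 229 (1986).

[7] E. Sjöqvist et al., Phys. Rev. Lett. **85**, 2845 (2000).

[8] K. Singh, D. M. Tong, K. Basu, J. L. Chen and J. F. Du, Phys. Rev. A **67**, 032106 (2003); D. M. Tong, E. Sjöqvist, L. C. Kwek and C. H. Oh, Phys. Rev. Lett. **93**, 080405 (2004); O. Andersson and H. Heydari, arXiv:1302.1838.

[9] S. Chaturvedi, E. Ercolessi, G. Marmo, G. Morandi, N. Mukunda and R. Simon, *Geometric phase for mixed states: a differential geometric approach*, arXiv:quant-ph/0312146.

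[10] D. Kuczyński and E. Sjöqvist, *Weighted Berry curvature and global geometry of mixed quantum states*, arXiv:2609.21355.

[11] L. J. Boya, A. M. Perelomov and M. Santander, J. Math. Phys. **42**, 5130 (2001).

[12] S. Berceanu, *Coherent states, phases and symplectic areas of geodesic triangles*, arXiv:math/9903190; *Geometrical phases on hermitian symmetric spaces*, arXiv:math/0408233.

[13] M. A. Bech, J.-L. Clerc and B. Ørsted, *The symplectic area of a geodesic triangle in a Hermitian symmetric space of compact type*, arXiv:1801.06881.

[14] M. F. Atiyah, Bull. London Math. Soc. **14**, 1 (1982); J. J. Duistermaat, J. A. C. Kolk and V. S. Varadarajan, Compositio Math. **49**, 309 (1983).

[15] F. Wilczek and A. Zee, Phys. Rev. Lett. **52**, 2111 (1984).

[16] C. Davis, Acta Sci. Math. (Szeged) **19**, 172 (1958); P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969).

[17] K. Bezdek and R. Connelly, J. Reine Angew. Math. **553**, 221 (2002).

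[18] N. Mukunda, Arvind, S. Chaturvedi and R. Simon, Phys. Rev. A **65**, 012102 (2001); A. Fredriksson and E. Sjöqvist, *Sum rule for non-adiabatic geometric phases*, arXiv:2511.22437.

[19] M. Bordemann, M. Forger and H. Römer, Commun. Math. Phys. **102**, 605 (1986); A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed. (Birkhäuser, Boston, 2002).

[20] S. Bochner, Bull. Amer. Math. Soc. **53**, 179 (1947); E. Calabi, Ann. Math. **58**, 1 (1953).

[21] J. Ax, Ann. Math. **93**, 252 (1971).
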